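\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\calA}{\mathcal A}
\newcommand{\calW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\renewcommand{\labelenumi}{(\roman{enumi})}

\title[Sufficiency and a free Kakutani theorem]{Free Exponential Families, Sufficiency, and a Free Kakutani Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{exponential families, sufficiency, conditionally free product, Lebesgue decomposition}
\subjclass[2020]{46L54; 62B05; 60G30; 43A35}

\begin{document}

\begin{abstract}
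We determine the Lebesgue decomposition of an arbitrary conditionally free product of normal states with respect to a free product of traces. In place of Kakutani's dichotomy there are three regimes, separated by explicit criteria. The density is given by a formula, and the singular part is always a multiple of a pure state. We deduce a free Koopman-Pitman-Darmois theorem, with no smoothness assumptions: the free samples from a model have a commutative sufficient algebra if and only if the model is a Cauchy-Stieltjes kernel family. We also show that the Marchenko-Pastur laws describe the local asymptotics of every regular model.
\end{abstract}
\maketitle

\section{Introduction}

Exponential families owe their place in statistics to their behavior under sampling. The likelihood of an independent sample is a product, and by the Koopman-Pitman-Darmois theorem \cite{Koopman,Pitman} exponential families are the only regular models for which this product depends on the data through a statistic of fixed dimension. Kakutani's theorem \cite{Kakutani} decides when the likelihood of an infinite sample exists. In this paper we prove the counterparts of these two theorems in free probability.

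Free exponential families were defined by Bryc and Ismail \cite{BI}, and Bryc \cite{Bryc} identified them with the families generated by the kernel $1/(1-\theta x)$. He showed that their variance functions behave under free convolution as the classical ones do under convolution. He also found two anomalies: the range of admissible means shrinks as the sample size grows, and the analogue of the normal family consists of Marchenko-Pastur laws. Later work \cite{BH,BFH,BFM} developed the theory of variance functions, and Anshelevich \cite{Ans} raised the prospect of a ``free statistics''. To our knowledge, the property that singles out exponential families, sufficiency, has had no free version.

Our samples are the conditionally free products of Bo\.zejko \cite{Boz} and Bo\.zejko, Leinert and Speicher \cite{BLS}. The main result, Theorem \ref{T-K}, gives their Lebesgue decomposition. For finitely many observations with strictly positive likelihood ratios $\rho_i$, the likelihood ratio $D$ of the sample satisfies
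$$\frac1D-1=\sum_i\Big(\frac1{\rho_i}-1\Big).$$
However, $D$ has total mass one if and only if $\sum_i\chi_i^2/(1+\chi_i^2)\le1$, where $\chi_i^2$ is the variance of $\rho_i$. Beyond this threshold, which is reached at a finite sample size, the missing mass is carried by one singular pure state. Kakutani's condition reappears as the criterion for an infinite sample to lose all of its mass. Theorem \ref{T-disj} shows that the singular state identifies the sample. Theorem \ref{T-KPD} then characterizes free exponential families by sufficiency. Corollary \ref{C-rep} and Theorem \ref{T-LAN} explain the two anomalies.

The closest earlier results concern groups. Haagerup \cite{Haa} found the threshold for the functions $r^{|g|}$ on a free group, and De-Michele and Fig\`a-Talamanca \cite{DF} studied more general multiplicative functions. The representations attached to $r^{|g|}$ were analyzed by Pytlik and Szwarc \cite{PS}, and M\l otkowski \cite{Mlo} obtained irreducibility results for free products of infinite groups. We use the familiar expansion of a resolvent in alternating words \cite{Lehner,Woess}, which is a form of subordination \cite{Biane}. The singular state is an analogue of the outliers of spiked random matrices \cite{BBP,BBCF}.

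\section{Free Samples}

Let $I$ be finite or countable, and let $(M,\tau)$ be the free product of von Neumann algebras $M_i$, $i\in I$, with faithful normal tracial states. The basic example is $M_i=L^\infty(\nu_i)$. Unbounded operators are added and multiplied in the $*$-algebra of operators affiliated with $M$. A \emph{density} is a positive $\rho\in L^1$ with $\tau(\rho)=1$.

A \emph{word} is a sequence $w=i_1\dots i_\ell$ in $I$, possibly empty, in which neighbors are distinct. For numbers or operators $v_i$ we write $v_w=v_{i_1}\cdots v_{i_\ell}$. Put $a^\circ=a-\tau(a)$ and $M_i^\circ=\{a^\circ:a\in M_i\}$. A \emph{reduced product} is $a_1\cdots a_\ell$ with $a_k\in M_{i_k}^\circ$, for a non-empty word. Reduced products and $1$ span the algebraic free product $\calA\subset M$.

\begin{definition}
The \emph{free sample} with densities $\rho_i\in L^1(M_i)$ is the unital linear functional $\varphi$ on $\calA$ given on reduced products by
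$$\varphi(a_1\cdots a_\ell)=\tau(a_1\rho_{i_1})\cdots\tau(a_\ell\rho_{i_\ell}).$$
If the pairs $(M_i,\rho_i)$ are $n$ copies of one pair $(M_0,\rho)$, we call $\varphi$ the free sample of size $n$ from $\rho$.
\end{definition}

This is the conditionally free product \cite{BLS}. It describes, in a vector state, large matrices rotated independently by random unitaries that fix the vector \cite{CDG}.

We will often sum over words. If $c_i\ge0$ and $\kappa=\sum_i c_i/(1+c_i)$, then
\begin{equation}\label{words}
\sum_w c_w=\begin{cases}1/(1-\kappa),&\kappa<1,\\ \infty,&\kappa\ge1.\end{cases}
\end{equation}
When the sum $\Sigma$ is finite, the words that do not begin (or do not end) with $i$ contribute $\Sigma/(1+c_i)$. Indeed, each word is uniquely $w$ or $iw$ with $w$ not beginning with $i$. This gives the last claim and $\Sigma=1+\kappa\Sigma$. The sums over words of bounded length in a finite alphabet satisfy $\Sigma\le1+\kappa\Sigma$, which gives finiteness for $\kappa<1$.

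\subsection{The representation}
We recall the construction from \cite{Boz,BLS}. Let $K_i$ be the closure of $M_i\rho_i^{1/2}$ in $L^2(M_i)$. Put $K_i^\circ=K_i\ominus\CC\rho_i^{1/2}$, $H_i^\circ=L^2(M_i)\ominus\CC1$, and
$$K=\CC\Omega\oplus\bigoplus_{w\ne\emptyset}H_{i_1}^\circ\otimes\dots\otimes H_{i_{\ell-1}}^\circ\otimes K_{i_\ell}^\circ .$$
Let $K^{i}$ be the sum of the tensor summands with $i_1\ne i$. Identifying $\Omega$ with $\rho_i^{1/2}$, and $\zeta\in K^i$ with $1\otimes\zeta$, we have $K=K_i\oplus(L^2(M_i)\otimes K^i)$. Thus $M_i$ acts on $K$ by left multiplication, and we get a $*$-representation $\pi$ of $\calA$. If all $\rho_i=1$, it is the regular representation on $L^2(M)$.

For $a\in M_i$ write $[a]=(a-\varphi(a))\rho_i^{1/2}\in K_i^\circ$. A reduced product $x=a_1\cdots a_\ell$ satisfies
\begin{align}
\pi(x)\Omega&=\varphi(x)\Omega+\sum_{k=1}^\ell\varphi(a_{k+1}\cdots a_\ell)\,a_1\otimes\dots\otimes a_{k-1}\otimes[a_k],\label{vac}\\
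\pi(x)\zeta&=a_1\otimes\dots\otimes a_\ell\otimes\zeta,\qquad\zeta\in K^{i_\ell}.\label{create}
\end{align}
In particular $\varphi=\ip{\pi(\cdot)\Omega}{\Omega}$ is a state on the universal $C^*$-algebra $C^*(\calA)$. Norms of functionals refer to this algebra.

Let $z$ be the central support of $\tau$ in $C^*(\calA)^{**}$, so that $C^*(\calA)^{**}z\cong M$. We use the same letter for its image in any representation. A bounded functional $f$ is the sum of its \emph{absolutely continuous} part $f(\cdot\,z)$, which has a density in $L^1(M)$, and its \emph{singular} part $f(\cdot\,(1-z))$. The \emph{likelihood ratio} of the sample is the positive $D\in L^1(M)$ with $\varphi(xz)=\tau(xD)$.

Let $\Gamma$ be the closure of $\{(x,\pi(x)\Omega):x\in\calA\}$ in $L^2(M)\oplus K$. The map $z\pi(x)\Omega\mapsto xD^{1/2}$ is isometric, and $X\mapsto XD^{1/2}$ is continuous from $L^2$ to $L^1$. Hence for $(X,\zeta)\in\Gamma$ and $x\in\calA$,
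\begin{equation}\label{graph}
\|z\zeta\|=\|XD^{1/2}\|_2,\qquad \ip{\pi(x)\Omega}{z\zeta}=\tau(xDX^*).
\end{equation}

\subsection{Cauchy-Stieltjes tilts}
For a density $\rho$ put
$$\iota(\rho)=1-\frac1{\tau(\rho^2)}\in[0,1],\qquad \eps(\rho)=\tau(1_{\{0\}}(\rho)),\qquad h(\rho)=\tau\big((\rho^{1/2}-1)^2\big).$$
Call $\rho$ \emph{flat} if it is a multiple of a projection. The function $t\mapsto\tau(\rho/(1+t\rho))$ decreases strictly from $1$ to $0$, and it is at most $1/(1+t)$ by Jensen's inequality. So for each $y>0$ there is a unique $t=t(y)\in(0,y]$ for which
\begin{equation}\label{tilt}
\sigma=\frac{(1+y)\rho}{1+t\rho}
\end{equation}
is a density. It is bounded, and it moves along the Cauchy-Stieltjes family in the variable $1/\rho$ as $y$ varies. Define $q_\rho(y)=1-t/y$.

\begin{lemma}\label{L-tilt}
With $q=q_\rho(y)$,
\begin{equation}\label{moments}
\tau(\rho\sigma)=\frac1{1-q},\qquad
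\frac{\tau(\rho\sigma^2)}{\tau(\rho\sigma)^2}-1=\frac{\tau(\sigma^2)}{y}\big(q-\iota(\sigma)\big),
\end{equation}
\begin{equation}\label{qD}
q=\frac{t(1+y)}{y(1+t)}\,\Delta_t,\qquad\text{where }\Delta_t=\tau\Big(\frac{(\rho-1)^2}{1+t\rho}\Big).
\end{equation}
If $\rho$ is flat, then $\iota(\sigma)=q$ and $q_\rho$ is constant. Otherwise $\iota(\sigma)<q$ and $q_\rho$ is strictly decreasing. In both cases $q_\rho$ is continuous, $yq_\rho(y)$ is non-decreasing, and
$$q_\rho(0+)=\iota(\rho),\qquad q_\rho(\infty)=\eps(\rho),\qquad h(\rho)/3\le q_\rho(1)\le4h(\rho).$$
\end{lemma}

\begin{proof}
By \eqref{tilt},
\begin{equation}\label{basic}
t\rho\sigma=(1+y)\rho-\sigma.
\end{equation}
Taking the trace of this identity, and of its product with $\sigma$, gives \eqref{moments}. The left side of the second formula is the variance of $\sigma/\tau(\rho\sigma)$ under $\rho$. It is non-negative, and it vanishes exactly when $\rho$ is flat. Differentiating $\tau(\rho/(1+t\rho))=1/(1+y)$ gives $t'=1/\tau(\sigma^2)$. Thus $(yq_\rho)'=\iota(\sigma)\ge0$ and $yq_\rho'=\iota(\sigma)-q$.

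As $y\to0$ we have $y/t=(1+y)\tau(\rho^2/(1+t\rho))\to\tau(\rho^2)$. As $y\to\infty$ we have $t/(1+y)=\tau(t\rho/(1+t\rho))\to1-\eps(\rho)$. This gives the two limits. Formula \eqref{qD} follows by taking the trace in
$$\frac1{1+t}+\frac{\rho-1}{(1+t)^2}-\frac{\rho}{1+t\rho}=\frac{t(\rho-1)^2}{(1+t)^2(1+t\rho)}.$$
For $y=1$ we have $t=1-q$ and $\Delta_1\le\Delta_t\le\Delta_1/t$, so $(1-q)\Delta_1\le q\le2\Delta_1$. Since $\Delta_1\le2$ and $h(\rho)\le\Delta_1\le2h(\rho)$, the last bounds follow.
\end{proof}

\section{Lebesgue decomposition of a free sample}

For a free sample with densities $\rho_i$ put
$$\iota=\sum_i\iota(\rho_i),\qquad\eps=\sum_i\eps(\rho_i),\qquad q(y)=\sum_iq_{\rho_i}(y),$$
and let $y_*=\inf\{y>0:q(y)<1\}$, with $\inf\emptyset=\infty$. Given $y$, let $\sigma_i$ be the tilt \eqref{tilt} of $\rho_i$, and consider the series
$$Z_y=\sum_wv_w,\qquad v_i=\sigma_i-1 .$$
Its terms are orthogonal in $L^2(M)$. By \eqref{words}, it converges when $J(y):=\sum_i\iota(\sigma_i)<1$. Its sum is then self-adjoint and has trace one.

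\begin{theorem}\label{T-K}
Every free sample has the form
\begin{equation}\label{Leb}
\varphi(x)=\tau(xD)+(1-s)\,\omega(x),\qquad s=\tau(D)=\frac1{1+y_*},
\end{equation}
where, if $s<1$, $\omega$ is a singular pure state. Furthermore:
\begin{enumerate}
\item $\varphi$ is absolutely continuous if and only if $\iota\le1$ and $\eps<1$.
\item $\varphi$ is singular if and only if $\sum_ih(\rho_i)=\infty$ or $\eps\ge1$.
\item For $y>y_*$, and also for $y=y_*$ if $0<y_*<\infty$, we have $J(y)<1$ and
\begin{equation}\label{sub}
\frac{D}{1+uD}=\frac{Z_y}{1+y},\qquad\text{where } u=y(1-q(y)).
\end{equation}
\item If $I$ is finite and $\eps=0$, then $D$ has trivial kernel and
\begin{equation}\label{add}
D^{-1}-1=\sum_i(\rho_i^{-1}-1).
\end{equation}
\end{enumerate}
\end{theorem}

The singular state comes from the following lemma. When the sum of $\varphi(v_w)$ is just divergent, its normalized Abel means single out one vector.

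\begin{lemma}\label{L-key}
Let $v_i\in M_i^\circ$ be self-adjoint. Suppose that $c_i:=\varphi(v_i)\ge\tau(v_i^2)$, that $\kappa=\sum_ic_i/(1+c_i)\le1$, and that the orthogonal series
\begin{equation}\label{xi}
\xi=\Omega+\sum_{w\neq\emptyset}v_{i_1}\otimes\dots\otimes v_{i_{\ell-1}}\otimes\frac{[v_{i_\ell}]}{1+c_{i_\ell}}
\end{equation}
converges in $K$.
\begin{enumerate}
\item If $\kappa<1$, then $\big((1-\kappa)\sum_wv_w,\ \xi\big)\in\Gamma$.
\item If $\kappa=1$, then $z\xi=0$ and the projection onto $\CC\xi$ belongs to $\pi(\calA)''$. In particular, $\xi/\|\xi\|$ defines a singular pure state.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $r=1$ in case (i) and $0<r<1$ in case (ii). By \eqref{words}, $\Phi_r=\sum_wr^{|w|}c_w$ is finite, and
\begin{equation}\label{small}
\sum_wr^{2|w|}\|v_w\|_2^2\le\Phi_r .
\end{equation}
Let $\xi_r$ be the vector \eqref{xi} built from $rv_i$ and $rc_i$. Its coefficients $r^\ell/(1+rc_{i_\ell})$ increase with $r$, so $\xi_r\to\xi$ as $r\uparrow1$.

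By \eqref{vac}, each $\pi(v_w)\Omega$ is a combination, with non-negative coefficients, of the orthogonal terms of \eqref{xi}. In $\sum_wr^{|w|}\pi(v_w)\Omega$, the coefficient of $v_{i_1}\otimes\dots\otimes[v_{i_k}]$ is $r^k$ times the sum of $r^{|w|}c_w$ over the words not beginning with $i_k$. This equals $r^k\Phi_r/(1+rc_{i_k})$. Hence
\begin{equation}\label{Abel}
\sum_wr^{|w|}\pi(v_w)\Omega=\Phi_r\xi_r
\end{equation}
with unconditional convergence, and $(\Phi_r^{-1}\sum_wr^{|w|}v_w,\xi_r)\in\Gamma$. This proves (i). In case (ii), $\Phi_r\to\infty$ as $r\uparrow1$. So \eqref{small} gives $(0,\xi)\in\Gamma$, and $z\xi=0$ by \eqref{graph}.

Now let $\zeta$ be $\Omega$ or an elementary tensor. Put
$$R_r\zeta=\Phi_r^{-1}\sum_wr^{|w|}\pi(v_w)\zeta,$$
and let $R_r^j\zeta$ be the part of this sum over the words not ending in $j$. We claim that these series converge unconditionally, and that their sums tend to multiples of $\xi$ as $r\uparrow1$. We use two observations.

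(a) If $\zeta$ is an elementary tensor beginning with $i$, then by \eqref{create} the terms of $R_r^i\zeta$ are orthogonal. By \eqref{small}, every subseries has norm at most $\Phi_r^{-1/2}\|\zeta\|$, which tends to $0$.

(b) Grouping the words $w$ and $wj$ gives $R_r\zeta=R_r^j\zeta+rR_r^j\pi(v_j)\zeta$.

We argue by induction on the length of $\zeta$. By \eqref{Abel}, $R_r\Omega\to\xi$. Since $\pi(v_j)\Omega=c_j\Omega+[v_j]$, (a) and (b) give $R_r^j\Omega\to\xi/(1+c_j)$. If $\zeta$ begins with $i$, then $\pi(v_i)\zeta=\zeta'+\zeta''$, where $\zeta'$ is an elementary tensor beginning with $i$, and $\zeta''$ is a shorter elementary tensor or a multiple of $\Omega$. By (a), (b) and the induction hypothesis, the series $R_r\zeta$ converges, and $R_r\zeta=rR_r^i\zeta''+o(1)$ tends to a multiple of $\xi$. Also $R_r^i\zeta\to0$. For $j\ne i$, the difference $R_r\zeta-R_r^j\zeta$ is a subseries of $R_r^i\zeta$, so it tends to $0$. This proves the claim.

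Write $\lim R_r\zeta=c(\zeta)\xi$ and let $T\in\pi(\calA)'$. The adjoint of $v_w$ corresponds to the reversed word, so $\ip{TR_r\Omega}{\zeta}=\ip{T\Omega}{R_r\zeta}$. In the limit,
$$\ip{T\xi}{\zeta}=\overline{c(\zeta)}\,\ip{T\Omega}{\xi}.$$
Taking $T=1$ shows that $\overline{c(\zeta)}=\ip{\xi}{\zeta}$. Therefore $T\xi=\ip{T\Omega}{\xi}\xi$ for every $T\in\pi(\calA)'$. So the projection onto $\CC\xi$ is in $\pi(\calA)''$, and the cyclic representation generated by $\xi$ is irreducible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-K}]
By Lemma \ref{L-tilt}, $q$ is non-increasing, $q\ge\eps$ and $q(0+)=\iota$. If $\sum h(\rho_i)=\infty$, then $q\equiv\infty$. Otherwise $q$ is finite and continuous, $q(\infty)=\eps$, and $q$ is constant if all $\rho_i$ are flat and strictly decreasing if not. So the conditions in (i) and (ii) are equivalent to $y_*=0$ and to $y_*=\infty$ respectively, and both statements will follow from \eqref{Leb}.

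Suppose that $q(y)\le1$ and $J=J(y)<1$. We check that Lemma \ref{L-key} applies to $v_i=\sigma_i-1$. By \eqref{moments}, $c_i/(1+c_i)=q_{\rho_i}(y)$, so $\kappa=q(y)$. The inequality $\iota(\sigma_i)\le q_{\rho_i}(y)$ means that $\tau(v_i^2)\le c_i$. The second formula in \eqref{moments} gives $\|[v_i]\|^2/(1+c_i)^2$. The sum of $\|v_w\|_2^2$ over the words not ending in $i$ is $1/((1-J)\tau(\sigma_i^2))$. Hence
\begin{equation}\label{norm}
\|\xi\|^2=1+\frac{q(y)-J}{y(1-J)}<\infty .
\end{equation}

For $a\in M_i^\circ$ we have $\ip{a}{v_i}=\tau(av_i)$ and, by \eqref{basic},
$$\frac{\ip{[a]}{[v_i]}}{1+c_i}=\frac{\tau(a\rho_i\sigma_i)}{\tau(\rho_i\sigma_i)}-\varphi(a)=\frac{\varphi(a)-\tau(av_i)}{y}.$$
Therefore the inner product of the sum in \eqref{vac} with $\xi$ telescopes to $y^{-1}\big(\prod_k\varphi(a_k)-\prod_k\tau(a_kv_{i_k})\big)$. The second product equals $\tau(xZ_y)$. We obtain
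\begin{equation}\label{tele}
(1+y)\varphi(x)=\tau(xZ_y)+y\ip{\pi(x)\Omega}{\xi}
\end{equation}
for reduced products. It also holds for $x=1$, and hence on $\calA$.

If $y>y_*$, then $J(y)\le q(y)<1$. Take absolutely continuous parts in \eqref{tele}. By Lemma \ref{L-key}(i) and \eqref{graph}, we get $(1+y)D=Z_y+uDZ_y$, which is \eqref{sub}. We now prove \eqref{Leb} in three cases.

\emph{Case $y_*=0$.} By \eqref{sub}, $\tau(D)\ge1/(1+y)$ for all $y>0$. So $\tau(D)=1$.

\emph{Case $0<y_*<\infty$.} Take $y=y_*$. Then $q(y)=1$. As $q$ is not constant, some $\rho_i$ is not flat, and $J(y)<1$. By Lemma \ref{L-key}(ii), the last term of \eqref{tele} is singular. Thus $D=Z_y/(1+y)$ and $s=1/(1+y)$. Moreover,
$$\ip{(1-z)\Omega}{\xi}=1,\qquad\|(1-z)\Omega\|^2=\frac y{1+y},\qquad\|\xi\|^2=\frac{1+y}y.$$
Equality holds in the Cauchy-Schwarz inequality, so $(1-z)\Omega$ is a multiple of $\xi$. Hence $\omega$ is the pure state defined by $\xi$.

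\emph{Case $y_*=\infty$.} Suppose first that $\eps\ge1$. Write $\eps_i=\eps(\rho_i)<1$, and let $p_i$ be the support of $\rho_i$. Choose $b_i\in[0,\eps_i]$ with $\sum b_i=1$, and put
$$c_i=\frac{b_i}{1-b_i},\qquad v_i=\frac{c_i}{\eps_i}\,p_i^\circ,$$
with $v_i=0$ if $\eps_i=0$. Then $\varphi(v_i)=c_i$ and $[v_i]=0$. If $\eps_i>0$, then $\tau(v_i^2)=c_i^2(1-\eps_i)/\eps_i\le c_i$. Lemma \ref{L-key}(ii) applies with $\xi=\Omega$, so $\varphi$ is singular and pure.

Suppose next that $\eps<1$, so that $q\equiv\infty$. For large finite $F\subset I$ the equation $\sum_{i\in F}q_{\rho_i}(y)=1$ has a solution $y_F$, and $y_F\to\infty$ as $F\uparrow I$. Take $v_i=\sigma_i-1$ at $y=y_F$ for $i\in F$, and $v_i=0$ otherwise. As in the previous case, \eqref{norm} applied to $F$ shows that Lemma \ref{L-key}(ii) holds for a vector $\xi_F$ with $\|\xi_F-\Omega\|^2=1/y_F$. In the limit, $z\Omega=0$ and the projection onto $\CC\Omega$ is in $\pi(\calA)''$. Again $\varphi$ is singular and pure.

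It remains to prove (iv). Here $y_*<\infty$; fix $y>y_*$. The words beginning with $i$ contribute $(1-\sigma_i^{-1})Z_y$ to $Z_y$, so $\big(1+\sum_i(\sigma_i^{-1}-1)\big)Z_y=1$. Put $A=1+\sum_i(\rho_i^{-1}-1)$. Directly from \eqref{tilt}, for every $y>0$,
\begin{equation}\label{shift}
1+\sum_i(\sigma_i^{-1}-1)=\frac{A+y(1-q(y))}{1+y}.
\end{equation}
With \eqref{sub} this gives $(A+u)D=1+uD$, that is, $AD=1$.
\end{proof}

\begin{corollary}
In its GNS representation, a free sample generates the von Neumann algebra $Me\oplus B(H)$, where $e$ is the central support of $D$ and $H$ is the GNS space of $\omega$. The second summand is absent exactly when $\iota\le1$ and $\eps<1$.
\end{corollary}

\begin{example}
Let $M_i$ be the von Neumann algebra of a discrete group, and let $f_i(g)=\tau(g\rho_i)$. On the free product of the groups, $\varphi$ is the noncommutative Riesz product of the functions $f_i$ from \cite{Boz}, and $\iota=\sum_i(1-\|f_i\|_{\ell^2}^{-2})$.

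For the function $r^{|g|}$ on the free group with $n\ge2$ generators, $\rho_i$ is the Poisson kernel with parameter $r\in(0,1)$. Its tilts are the Poisson kernels with parameters $r'\in(0,r)$, and $q=2nrr'/(1+rr')$. The condition $\iota\le1$ is Haagerup's condition $(2n-1)r^2\le1$. Beyond it, we recover the known splitting of $r^{|g|}$ into a multiple of $((2n-1)r)^{-|g|}$ and a multiple of a spherical function of the complementary series; compare \cite{PS}.
\end{example}

\subsection{Comparison of two samples}
We next show that the singular parts of different samples can be told apart without error.

\begin{theorem}\label{T-disj}
A free sample $\varphi$ is bounded for the operator norm of $M$ if and only if $\iota\le1$.

Suppose that $\iota>1$, and let $\varphi'\ne\varphi$ be another free sample on $\calA$. Assume either that $|I|\ge3$ and $\rho_i\ne1$ for all $i$, or that each of $\varphi,\varphi'$ is a sample of size $n$ from a single density. Then the singular parts of $\varphi$ and $\varphi'$ are disjoint, and so
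$$\|\varphi-\varphi'\|=\|D-D'\|_1+(1-s)+(1-s').$$
\end{theorem}

\begin{proof}
Call $Y\in\calA$ \emph{cyclically reduced} if it is a linear combination of reduced products of the same length, all beginning with an index $j$ and ending with an index $l\ne j$. Then $\varphi(Y^N)=\varphi(Y)^N$. By \eqref{create}, $\pi(Y)$ maps $K^l$ into itself with norm at most $\|Y\|_2$. By \eqref{vac}, $\pi(Y)\Omega\in\varphi(Y)\Omega+K^l$. The orthogonal complement of $\CC\Omega\oplus K^l$ lies in $K^j$, where $\pi(Y^*)$ has norm at most $\|Y\|_2$. Thus $\pi(Y)$ is block triangular, and
\begin{equation}\label{spec}
\operatorname{spec}\pi(Y)\subset\{\varphi(Y)\}\cup\{\lambda\in\CC:|\lambda|\le\|Y\|_2\}.
\end{equation}
Taking $\varphi=\tau$, we see that the spectral radius of $Y$ in $M$ is at most $\|Y\|_2$.

Let $\iota>1$. The supremum of $\varphi(a)^2/\tau(a^2)$ over non-zero self-adjoint $a\in M_i^\circ$ is $\tau(\rho_i^2)-1$. So there are finitely many self-adjoint $a_i\in M_i^\circ$ with $\varphi(a_i)=\tau(a_i^2)=c_i>0$ and $\sum c_i/(1+c_i)>1$. By \eqref{words}, $\sum r^{|w|}c_w=\infty$ for some $r<1$. Hence the sums of $c_w$ over the words with given length, first letter $j$ and last letter $l$ are unbounded. Appending a letter if necessary, we find such a sum that exceeds $1$ and has $j\ne l$. The corresponding sum $Y_0=\sum a_w$ is cyclically reduced, and $\varphi(Y_0)=\|Y_0\|_2^2>\|Y_0\|_2$. Its powers show that $\varphi$ is not bounded for the norm of $M$.

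If $\iota\le1$, the samples with densities $r\rho_i+1-r$, $0<r<1$, are absolutely continuous by Theorem \ref{T-K}. They converge to $\varphi$ pointwise on $\calA$ as $r\uparrow1$. This proves the first assertion.

Now let $\iota>1$, and suppose that the singular parts are not disjoint. Then the pure states $\omega,\omega'$ have equivalent GNS representations. Let $Y$ be cyclically reduced with $|\varphi(Y)|>\|Y\|_2$. In the GNS representation of $\varphi$ its spectral radius is at least $|\varphi(Y)|$, while on the absolutely continuous summand it is at most $\|Y\|_2$. By \eqref{spec}, $\varphi(Y)$ is in the spectrum of $Y$ in the representation of $\omega$, hence in that of $\omega'$. By \eqref{spec} for $\varphi'$, we get $\varphi'(Y)=\varphi(Y)$.

Apply this to $Y_0$, and to $Y_0^NxY_0$ with $N$ large. It follows that $\varphi'(x)=\varphi(x)$ for each reduced product $x$ that does not begin with $l$, does not end with $j$, and has $\varphi(x)\ne0$. Note that a linear functional which agrees with a non-zero functional off the kernel of the latter is equal to it.

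Suppose that $|I|\ge3$ and all $\rho_i\ne1$. Taking $x=b\in M_i^\circ$ shows that $\varphi'=\varphi$ on $M_i$ for $i\ne j,l$. Fix such a $b$ with $\varphi(b)\ne0$. Taking $x\in M_j^\circ b$ and $x\in bM_l^\circ$ gives the same conclusion on $M_j$ and $M_l$. So $\varphi'=\varphi$, a contradiction.

There remain samples of size $2$ from densities $\rho\neq\rho'$. Taking $x\in M_j^\circ M_l^\circ$ gives $\rho'-1=\pm(\rho-1)$, so $\rho'=2-\rho$. But then $\|\rho-1\|\le1$ and $\iota\le1$, again a contradiction.
\end{proof}

\section{Sufficiency and free exponential families}

A \emph{model} is a family $\{\rho_\theta:\theta\in\Theta\}$ of distinct densities in $L^1(M_0)$ that have trivial kernels and include the density $1$. For $M_0=L^\infty(\nu)$ this is any family of mutually equivalent probability measures that contains $\nu$. No structure on $\Theta$ is assumed.

Fix $n$ and let $\varphi_\theta$ be the free sample of size $n$ from $\rho_\theta$, with associated $\pi_\theta$, $D_\theta$, $s_\theta$, $\omega_\theta$. The $i$-th copy of an operator $a$ affiliated with $M_0$ is denoted by $a_i$. Let $\calW$ be the von Neumann algebra generated by $\calA$ in the representation $\bigoplus_\theta\pi_\theta$. The states $\varphi_\theta$, which include $\tau$, are vector states on $\calW$, and $\calW z\cong M$.

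\begin{definition}
A commutative von Neumann subalgebra $N\subset\calW$ is \emph{sufficient} if there is a unital positive linear map $E:\calW\to N$ such that $\varphi_\theta\circ E=\varphi_\theta$ for all $\theta$.
\end{definition}

Such a map is completely positive, so this is the usual notion of noncommutative sufficiency \cite{JP}. It says that one classical measurement retains all the information in the sample.

\begin{theorem}\label{T-KPD}
For every model the following conditions are equivalent.
\begin{enumerate}
\item For some $n\ge2$, the free sample of size $n$ has a commutative sufficient subalgebra.
\item For every $n\ge2$, it has a commutative sufficient subalgebra.
\item There are a self-adjoint operator $T$ affiliated with $M_0$ and real numbers $\alpha_\theta,\beta_\theta$ such that
\begin{equation}\label{CSK}
\rho_\theta=\frac1{\alpha_\theta-\beta_\theta T},\qquad\theta\in\Theta.
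\end{equation}
\end{enumerate}
If \eqref{CSK} holds with $T$ bounded, then $T_1+\dots+T_n$ generates a sufficient subalgebra.
\end{theorem}

\begin{proof}
Clearly (ii) implies (i). Assume (i). Let $b>0$ be a number that is not an eigenvalue of $D_\theta$. By \eqref{Leb}, the projection $p=1_{(b,\infty)}(D_\theta)\oplus(1-z)$ maximizes $\varphi_\theta-b\tau$ on $\{x\in\calW:0\le x\le1\}$, and every maximizer $x$ satisfies $xz=pz$. Since $E(p)$ is a maximizer, $pz\in Nz$. Thus all $D_\theta$ are affiliated with the commutative algebra $Nz$.

Take two densities $\rho,\rho'$ of the model. For each of them choose $y$ larger than its $y_*$. Let $\sigma=1+v$ and $\sigma'=1+v'$ be the tilts, and let $Z,Z'$ be the corresponding series. By \eqref{sub}, $Z$ and $Z'$ are bounded and commute.

Let $Z^j,Z'^j$ be the parts of these series over the words not ending in $j$, so that $Z=Z^j\sigma_j$ and $Z'=Z'^j\sigma_j'$. Put $c=\tau(vv')$. The condition $J<1$ reads $(n-1)\tau(v^2)<1$, and likewise for $v'$. Hence $(n-1)|c|<1$, and
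$$C:=\ip{Z'^j}{Z^j}=\frac1{1-(n-1)c}\ne0 .$$
For self-adjoint $f\in M_0$ we have $\tau(f_1ZZ')=\ip{Z'^1\sigma'_1}{Z^1(\sigma f)_1}=C\tau(f\sigma\sigma')$. Exchanging $Z$ and $Z'$ shows that $\sigma\sigma'=\sigma'\sigma$.

Next, for self-adjoint $f,g\in M_0^\circ$ write
$$Zf_1=Z^1(\sigma f)^\circ_1+\tau(vf)Z^1,\qquad Z'g_2=Z'^2(\sigma'g)_2^\circ+\tau(v'g)Z'^2 .$$
The two leading terms are orthogonal. The part of $Z'^2$ ending in $1$ is $Z'^1v_1'$, the part of $Z^1$ ending in $2$ is $Z^2v_2$, and $\ip{Z'^2}{Z^1}=C(1-c)$. Therefore
$$C^{-1}\tau(f_1ZZ'g_2)=\tau(f\sigma v')\tau(v'g)+\tau(fv)\tau(v\sigma'g)+(1-c)\tau(fv)\tau(v'g).$$
With $e=vv'-c$, this is the pairing of $f\otimes g$ with the tensor
$$(v'+e)\otimes v'+v\otimes(v+e)+(1-c)\,v\otimes v'\in M_0^\circ\otimes M_0^\circ .$$
Since $ZZ'=Z'Z$, the tensor does not change when $v$ and $v'$ are exchanged. Subtracting, we get $a\otimes d=d\otimes a$, where
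$$a=e+(1-c)v=\sigma\sigma'-\sigma'-c\sigma,\qquad d=\sigma'-\sigma .$$
So either $\sigma=\sigma'$, or $\sigma\sigma'$ is a real linear combination of $\sigma$ and $\sigma'$. In both cases $1,\sigma^{-1},\sigma'^{-1}$ are linearly dependent. By \eqref{tilt}, so are $1,\rho^{-1},\rho'^{-1}$. Fixing $\rho\ne1$ gives (iii) with $T=\rho^{-1}$. If there is no such $\rho$, then (iii) is trivial.

Now assume (iii), and put $S=T_1+\dots+T_n$. By \eqref{add},
\begin{equation}\label{Atheta}
D_\theta^{-1}=A_\theta:=1+n(\alpha_\theta-1)-\beta_\theta S .
\end{equation}
Let $\Theta_1=\{\theta:s_\theta<1\}=\{\theta:n\iota(\rho_\theta)>1\}$. We claim that a commutative $N$ is sufficient if all $D_\theta$ are affiliated with $Nz$, and $N$ contains orthogonal projections $e_\theta$, $\theta\in\Theta_1$, with $\omega_\theta(e_\theta)=1$ and $\tau(e_\theta)=0$.

Indeed, let $e_0$ be the support of $\tau$ in $N$. Define $E_0:\calW\to Ne_0$ by composing $x\mapsto xz$, the trace-preserving conditional expectation of $M$ onto $Nz$, and the isomorphism $Nz\cong Ne_0$. Then
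$$E(x)=E_0(x)+\sum_{\theta\in\Theta_1}\omega_\theta(x)e_\theta+\tau(x)\Big(1-e_0-\sum_{\theta\in\Theta_1}e_\theta\Big)$$
is unital and positive, and it preserves both terms of \eqref{Leb} for every $\theta$.

By Theorem \ref{T-disj}, the central supports $e_\theta$ of the states $\omega_\theta$ are orthogonal. Together with the spectral projections of $S$ in $\calW z$, they generate an algebra $N$ to which the claim applies. This proves (ii).

Finally, let $T$ be bounded, so that $A_\theta\in\calA$. We check that $\varphi_\theta(xA_\theta)=\tau(x)$ on $\calA$, dropping $\theta$ from the notation. Since $\varphi(\rho_i^{-1}-1)=0$, this holds for $x=1$. If $x=x'a$ is a reduced product with last factor $a\in M_j^\circ$, the terms with $i\ne j$ in $A=\rho_j^{-1}+\sum_{i\ne j}(\rho_i^{-1}-1)$ contribute zero for the same reason. The remaining term gives $\varphi(x')\varphi(a\rho_j^{-1})=\varphi(x')\tau(a)=0$.

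Comparing with \eqref{Leb} and \eqref{Atheta}, we find
\begin{equation}\label{eigen}
\omega_\theta(A_\theta^2)=0,\qquad\theta\in\Theta_1 .
\end{equation}
For $\theta\in\Theta_1$ write $A_\theta=\beta_\theta(x_\theta-S)$, and let $e_\theta=1_{\{x_\theta\}}(S)\in\calW$. Then $\omega_\theta(e_\theta)=1$ by \eqref{eigen}, and $\tau(e_\theta)=0$ by \eqref{Atheta}. By the claim, it remains to show that the points $x_\theta$ are distinct.

Suppose that $x_\theta=x_{\theta'}$ for $\theta\ne\theta'$ in $\Theta_1$. Then $A_{\theta'}=bA_\theta$ with $b=\beta_{\theta'}/\beta_\theta$, and $b>0$ by \eqref{Atheta}. Hence $\rho_{\theta'}^{-1}=b(\rho_\theta^{-1}+t)$ for some real $t\ne0$. Exchanging $\theta$ and $\theta'$ if necessary, we may assume that $t>0$. Then $\rho_{\theta'}$ is the tilt of $\rho_\theta$ at $y=1/b-1$, and \eqref{shift} forces $q(y)=1$. Since $\rho_\theta$ is not flat, $n\iota(\rho_{\theta'})=J(y)<1$. This contradicts $\theta'\in\Theta_1$.
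\end{proof}

\subsection{Reproductive property}
Let $\nu$ be non-degenerate and compactly supported, with mean $m_0$ and Cauchy-Stieltjes transform $G$. For real $\zeta$ outside the convex hull of the support, the computation in \cite[Theorem 3.1]{Bryc} gives
$$\rho_m(x):=\frac1{G(\zeta)(\zeta-x)}=\frac{V(m)}{V(m)+(m-m_0)(m-x)},$$
where $m=\zeta-1/G(\zeta)$ is the mean of $\rho_m\nu$ and $V(m)=(m-m_0)/G(\zeta)$ is its variance. Let $\bar X$ be the average of the $n$ copies of the coordinate function, and let $\nu_n$ be its law under $\tau$.

The reproductive property in \cite{BI,Bryc} says that $\nu_n$ has the variance function $V/n$ on a neighborhood of $m_0$ that depends on $n$. For free samples there is no such restriction.

\begin{corollary}\label{C-rep}
For every $n\ge2$, the sample mean $\bar X$ is sufficient for the whole family. For every $m$ as above, its law under $\varphi_m$ is
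$$\frac{V(m)/n}{V(m)/n+(m-m_0)(m-x)}\,\nu_n(dx)+(1-s)\,\delta_{m+V(m)/(n(m-m_0))} .$$
The atom is present if and only if $n(m-m_0)^2>V(m)-(m-m_0)V'(m)$.
\end{corollary}

\begin{proof}
Here $A_m=1+n(m-m_0)(m-\bar X)/V(m)$, so the first two claims follow from Theorem \ref{T-KPD}, \eqref{Atheta} and \eqref{eigen}. Put $F=1/G=V(m)/(m-m_0)$. Then $\tau(\rho_m^2)=dF/d\zeta$ and $\zeta=m+F$. Hence
$$\iota(\rho_m)=-\frac{dm}{dF}=\frac{(m-m_0)^2}{V(m)-(m-m_0)V'(m)},$$
and Theorem \ref{T-K}(i) gives the last claim.
\end{proof}

Atoms of this form were introduced in \cite{BFH} in order to extend the domain of means. The corollary identifies them as the law of the sample mean in the singular state.

\section{Marchenko-Pastur Approximation of Likelihood Ratios}

Let $\gamma$ be the standard semicircle law. Put $P_0=\gamma$ and, for $m>0$,
$$P_m(dx)=\frac{\gamma(dx)}{1+m^2-mx}+(1-m^{-2})_+\,\delta_{m+1/m}.$$
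This is an affine image of a Marchenko-Pastur law. By \cite[Theorem 4.1]{Bryc}, for small $m$ it is the limit law of the normalized sample means in a free exponential family. We show that the pair $(P_m,\gamma)$ is the limit of the testing problem itself, for all $m$ and for every model that is differentiable in quadratic mean. This is the free counterpart of local asymptotic normality.

\begin{theorem}\label{T-LAN}
Let $\rho^{(n)}$ be densities such that $2\sqrt n\,\big((\rho^{(n)})^{1/2}-1\big)\to g$ in $L^2(M_0)$, and put $m=\|g\|_2$. Let $\varphi_n$ be the free sample of size $n$ from $\rho^{(n)}$, with likelihood ratio $D_n$. Then $\tau(D_n)\to1/\max(1,m^2)$, and the law of $D_n$ under $\tau$ converges weakly to the law of $1/(1+m^2-mx)$ under $\gamma$. For every $b>0$,
$$\|\varphi_n-b\tau\|\to\|P_m-b\gamma\| .$$
\end{theorem}

\begin{proof}
Fix $y>0$, and write $\rho=\rho^{(n)}$. Since $h(\rho)=O(1/n)$, Lemma \ref{L-tilt} gives $t\to y$. In
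$$n\Delta_t=\tau\Big(n(\rho^{1/2}-1)^2\,\frac{(\rho^{1/2}+1)^2}{1+t\rho}\Big),$$
the first factor converges to $g^2/4$ in $L^1$. The second is uniformly bounded and converges in measure to $4/(1+y)$. By \eqref{qD}, $q(y)=nq_\rho(y)\to m^2/(1+y)$. Hence $y_*\to(m^2-1)_+$, which gives the limit of $\tau(D_n)$.

Let $y>(m^2-1)_+$ and $u=y-m^2y/(1+y)$. These values of $u$ fill $(0,\infty)$. Take the trace in \eqref{sub}. As the derivative of $x/(1+ux)$ in $u$ is bounded by $u^{-2}$ for $x\ge0$, we obtain
$$\tau\Big(\frac{D_n}{1+uD_n}\Big)\to\frac1{1+y}.$$
On the other hand, $k=\int(1+m^2+u-mx)^{-1}\gamma(dx)$ is the root of $1/k+m^2k=1+m^2+u$ with $mk<1$. So $k=1/(1+y)$. The laws of $D_n$ are tight because $\tau(D_n)\le1$, and the integrals of $x/(1+ux)$, $u>0$, determine a probability measure on $[0,\infty)$. This proves weak convergence.

Finally, by \eqref{Leb},
$$\|\varphi_n-b\tau\|=\tau(|D_n-b|)+1-\tau(D_n)=1+b-2\tau(\min(D_n,b)).$$
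The same formula holds for the pair $(P_m,\gamma)$, and $\min(\cdot,b)$ is bounded and continuous on $[0,\infty)$.
\end{proof}

\end{document}
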